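\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\ev}{ev}

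\title{Intermediate potentials and the curvature-dimension condition for negative $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ohta's theorem that $\Ric_N \ge K$, $\CD(K,N)$ and $\CD^*(K,N)$
are equivalent for $N<0$ on complete weighted Riemannian manifolds.
An optimal transport is viewed from an intermediate time,
at which it is generated by a $\cC^{1,1}$-function.
Rademacher's theorem and the area formula then take the place of the theory of optimal maps,
Alexandrov's theorem, the analysis of the cut locus and the Monge--Amp\`ere equation.
The converse implication is obtained without the Brunn--Minkowski inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Lower Ricci curvature bounds can be detected by the behavior of entropies along optimal transports.
On a Riemannian manifold with a measure $\fm=\e^{-\psi}\vol_g$,
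the bound $\Ric_N \ge K$ on the \emph{weighted Ricci curvature} is equivalent to
the \emph{curvature-dimension condition} $\CD(K,N)$.
When $N$ is at least the dimension, this is due to Sturm~\cite{St} and Lott and Villani~\cite{LV1}, \cite{LV2},
who built on work of Cordero-Erausquin, McCann and Schmuckenschl\"ager~\cite{CMS}.
Ohta~\cite[Theorem~4.10]{Oh} proved that the equivalence persists for $N<0$,
and that it includes the \emph{reduced} condition $\CD^*(K,N)$ of Bacher and Sturm~\cite{BS}.

The proofs known to us have a short geometric core, a Riccati inequality along one geodesic,
and a long analytic foundation.
To pass from one geodesic to measures, Ohta's argument and its later variants use that
\begin{enumerate}[(a)]
\item the optimal coupling is given by a map generated by a locally semiconvex potential
(\cite{Mc}, and \cite{FG} in the noncompact case),
\item the potential is twice differentiable almost everywhere (the Alexandrov--Bangert theorem),
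\item the map almost surely avoids the cut locus and has a nondegenerate differential
in a suitable sense (\cite{CMS}),
\item the interpolating measures are absolutely continuous and satisfy the Monge--Amp\`ere equation
(\cite{CMS}, \cite{Vi}).
\end{enumerate}
These inputs are collected in \cite[\S 2.1]{KS}.
For the converse, \cite{Oh} and \cite{KS} derive a Brunn--Minkowski inequality
and then estimate the volume of the set of midpoints between two small balls.

Our purpose is to prove Ohta's theorem (Theorem~\ref{th:CD}), in its full generality,
without any of (a)--(d) and without this volume estimate.
There are two simplifications.
First, at a time $t \in (0,1)$, the velocities of the transport geodesics are given
by the gradient of a $\cC^{1,1}$-function.
The maps \emph{from} time $t$ to the two ends are therefore Lipschitz,
wherever the cut locus may lie.
Second, we need only \emph{upper} bounds for the density at time $t$.
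The area formula supplies them for any Lipschitz map, injective or not,
and gives absolute continuity at the same time.
From transport theory we use only Kantorovich duality and the existence of displacement interpolations,
both of which hold in every proper geodesic space.

The article is arranged as follows.
Section~\ref{sc:OT} involves neither the curvature nor $N$.
There we identify the midpoint of a small smooth transport (Lemma~\ref{lm:mid}),
construct the intermediate potential (Proposition~\ref{pr:pot})
and bound the intermediate density (Proposition~\ref{pr:dens}).
In Section~\ref{sc:CD} we estimate Jacobians (Lemma~\ref{lm:Jac}) and prove the theorem.

Several ingredients have earlier sources.
The Lipschitz regularity of a transport seen from an intermediate time goes back to Mather's shortening lemma;
see \cite{BB}, \cite[Theorem~A.19]{FF} and \cite{AG}.
The closest earlier treatment is Villani's \cite[Chapters~8, 11, 14]{Vi},
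where variables are changed from an intermediate time,
while the Jacobian estimates still rest on Alexandrov's theorem.
Regular intermediate potentials appear in \cite{GM}, under a curvature assumption,
and in \cite{Me}, in Lorentzian signature.
Lemma~\ref{lm:ins} is Ilmanen's insertion lemma~\cite{Il}.
We include its proof by convex envelopes, following \cite{FZ} and \cite{KK}
(see also \cite{ALM}, \cite{Be}).
The one-sided use of the area formula is familiar from the Alexandrov--Bakelman--Pucci method~\cite{Ca}.
The Riccati computation, with the direction of motion split off, is that of \cite{St} and \cite{Oh}
in a slightly shortened form.
Testing with a smooth function of prescribed $2$-jet is taken from \cite[Theorem~7.3]{LV2};
Lemma~\ref{lm:mid} replaces the results on $d^2/2$-concave functions and on uniqueness of transports used there.
Our contribution is to combine these ideas so that (a)--(d) drop out.
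The Eulerian method (see \cite{DS}) also avoids (a)--(d), but to our knowledge
it has not produced the distorted inequality \eqref{eq:CD}.

\section{Optimal transport from an intermediate time}\label{sc:OT}

Throughout, $(M,g)$ is a complete, connected, smooth $n$-dimensional Riemannian manifold without boundary,
$d$ is its distance, and $\fm=\e^{-\psi}\vol_g$ with $\psi \in \cC^{\infty}(M)$.
Minimal geodesics have constant speed and are defined on $[0,1]$.
They carry the uniform topology, and $\ev_t(\gamma):=\gamma(t)$.
We write $(\cP^2(M),W_2)$ for the $L^2$-Wasserstein space.
Besides the theorems of Lusin and of Lebesgue on density points, we use two standard facts.

\begin{enumerate}[(A)]
\item (\cite[Corollary~7.22, Theorem~5.10]{Vi})
For $\mu_0,\mu_1 \in \cP^2(M)$ there is a probability measure $\Pi$ on minimal geodesics such that
$\mu_t:=(\ev_t)_{\sharp}\Pi$ is a minimal $W_2$-geodesic from $\mu_0$ to $\mu_1$
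and $\pi:=(\ev_0,\ev_1)_{\sharp}\Pi$ is an optimal coupling.
There are also real Borel functions $\varphi_i$, defined on sets of full $\mu_i$-measure $(i=0,1)$, such that
\begin{equation}\label{eq:dual}
\varphi_1(y)-\varphi_0(x) \le \frac{d(x,y)^2}{2}
\end{equation}
for all $x,y$ in these sets, with equality $\pi$-almost everywhere.

\item (Rademacher's theorem and the area formula; \cite[Chapter~3]{EG})
Locally Lipschitz maps between manifolds are differentiable almost everywhere.
If $\bT:M \lra M$ is locally Lipschitz, $E$ is compact and $\rho \ge 0$ is Borel, then
\[ \int_{\bT(E)} \rho \,d\fm \le \int_E (\rho \circ \bT)\, \bJ \,d\fm, \qquad
 \bJ(z):=\e^{\psi(z)-\psi(\bT(z))} |\det (d\bT)_z|. \]
\end{enumerate}

\subsection{Maps generated by gradients}\label{ssc:grad}

For $u \in \cC^1(M)$ and $s \in \R$, put
\[ \bT_s(z):=\exp_z\big( s\nabla u(z) \big). \]
At points where $\nabla u$ is differentiable, every $\bT_s$ is differentiable,
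and $\bJ_s$ denotes its Jacobian as in (B).
Both directions of the theorem start from the following observation.

\begin{lemma}[First variation]\label{lm:var}
Let $u \in \cC^1(M)$, $s \in \R$ and $y \in M$.
If $z$ minimizes $d(\cdot,y)^2+2su$, then every minimal geodesic $\gamma$ from $z$ to $y$
has $\dot{\gamma}(0)=s\nabla u(z)$.
In particular, $y=\bT_s(z)$ and $d(z,y)=|s||\nabla u(z)|$.
\end{lemma}

\begin{proof}
For $v \in T_zM$, the first variation formula for the energy of $\gamma$ gives
\[ d\big( \exp_z(\ve v),y \big)^2 \le d(z,y)^2-2\ve \langle \dot{\gamma}(0),v \rangle +O(\ve^2). \]
The minimality of $z$ then forces $\langle s\nabla u(z)-\dot{\gamma}(0),v \rangle \ge 0$ for every $v$.
\end{proof}

\begin{lemma}[Midpoints]\label{lm:mid}
Let $u \in \cC^{\infty}_c(M)$, and let $r>0$ be sufficiently small.
Then $\bT_{\pm r}$ are diffeomorphisms and, for $\mu \in \cP^2(M)$,
any $W_2$-midpoint $\nu$ of $\mu_{\pm}:=(\bT_{\pm r})_{\sharp}\mu$ equals $\mu$.
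\end{lemma}

\begin{proof}
The map $\bT_s$ is the identity off $\supp u$ and tends to the identity in $\cC^1$ as $s \to 0$,
so it is a diffeomorphism for small $|s|$.
The function $d(\cdot,\bT_{\pm r}(z))^2 \pm 2ru$ attains its minimum.
By Lemma~\ref{lm:var} and the injectivity of $\bT_{\pm r}$, it does so only at $z$.
Thus
\[ d\big( w,\bT_{\pm r}(z) \big)^2 \ge r^2|\nabla u(z)|^2 \pm 2r\{ u(z)-u(w) \}, \]
with equality only for $w=z$.
Put $I:=r^2\int_M |\nabla u|^2 \,d\mu$.
Integration against an optimal coupling of $\nu$ and $\mu_{\pm}$ gives
\[ W_2(\nu,\mu_{\pm})^2 \ge I \pm 2r\int_M u \,d(\mu-\nu), \]
with equality only if $\nu=\mu$.
Since $d(\bT_{-r}(z),\bT_r(z)) \le 2r|\nabla u(z)|$, we also have
\[ W_2(\nu,\mu_-)^2+W_2(\nu,\mu_+)^2=\frac{1}{2}W_2(\mu_-,\mu_+)^2 \le 2I. \]
Hence equality holds, and $\nu=\mu$.
\end{proof}

\subsection{Intermediate potentials}\label{ssc:pot}

We call a continuous function $f$ on $M$ \emph{semiconcave} if it is touched from above at each point $z$
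by a smooth function on a ball around $z$,
where the radius and a bound for the $\cC^2$-norm are uniform for $z$ in compact sets.

\begin{lemma}[Ilmanen's insertion lemma]\label{lm:ins}
If $u^+$ and $-u^-$ are semiconcave and $u^- \le u^+$,
then there is $u \in \cC^{1,1}_{\loc}(M)$ with $u^- \le u \le u^+$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to insert a $\cC^{1,1}$-function between $f^{\pm}:=\eta u^{\pm}$,
where $\eta \ge 0$ is smooth with compact support in a chart.
Regard $f^{\pm}$ as compactly supported functions on $\R^n$, and put
$D_hf(z):=f(z+h)+f(z-h)-2f(z)$.
Multiplying the touching functions by $\eta$, we find $C$ with
\[ D_hf^+ \le 2C|h|^2, \qquad D_hf^- \ge -2C|h|^2 \]
for small $h$.
As $f^{\pm}$ are bounded, this holds for all $h$ after enlarging $C$.
In particular, $f^-+C|\cdot|^2$ is convex.

Let $U$ be the largest convex function below $f^++C|\cdot|^2$.
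For each $h$, the function
\[ z \longmapsto \frac{U(z+h)+U(z-h)}{2}-2C|h|^2 \]
is convex and lies below $f^++C|\cdot|^2$, hence below $U$.
Therefore $0 \le D_hU \le 4C|h|^2$.
The mollifications of $U$ thus have Hessians between $0$ and $4C$, so that $U \in \cC^{1,1}$.
Finally, $f^- \le U-C|\cdot|^2 \le f^+$.
\end{proof}

A nonempty compact set $\Gamma$ of minimal geodesics will be called \emph{calibrated}
if there are continuous functions $\varphi_0$ on $X:=\ev_0(\Gamma)$ and $\varphi_1$ on $Y:=\ev_1(\Gamma)$
satisfying \eqref{eq:dual} on $X \times Y$, with equality at $(\gamma(0),\gamma(1))$ for all $\gamma \in \Gamma$.

\begin{proposition}[Intermediate potential]\label{pr:pot}
If $\Gamma$ is calibrated and $t \in (0,1)$, then there is $u \in \cC^{1,1}_{\loc}(M)$ such that
$\dot{\gamma}(t)=\nabla u(\gamma(t))$ for all $\gamma \in \Gamma$.
Consequently, $\gamma(t+s)=\bT_s(\gamma(t))$ for $s \in [-t,1-t]$.
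\end{proposition}

\begin{proof}
The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:tri}
d(x,y)^2 \le \frac{d(x,w)^2}{t}+\frac{d(w,y)^2}{1-t},
\end{equation}
with equality if $w$ is the point at time $t$ of a minimal geodesic from $x$ to $y$.
Define
\[ u^+(w):=\min_{x \in X}\bigg\{ \varphi_0(x)+\frac{d(x,w)^2}{2t} \bigg\}, \qquad
 u^-(w):=\max_{y \in Y}\bigg\{ \varphi_1(y)-\frac{d(w,y)^2}{2(1-t)} \bigg\}. \]
By \eqref{eq:dual} and \eqref{eq:tri}, we have $u^- \le u^+$.

To see that $u^+$ is semiconcave, let $x$ attain the minimum for $u^+(z)$,
and let $x'$ be the point at time $1-\delta$ of a minimal geodesic from $x$ to $z$.
By \eqref{eq:tri}, the function $d(x,x')^2/(1-\delta)+d(x',\cdot)^2/\delta$ touches $d(x,\cdot)^2$ from above at $z$.
Since $d^2$ is smooth near the diagonal,
one small $\delta$ gives the required uniform bounds for all $z$ in a compact set.
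The same argument applies to $-u^-$.
Take $u$ from Lemma~\ref{lm:ins}.

Let $\gamma \in \Gamma$ and $(x,z,y):=(\gamma(0),\gamma(t),\gamma(1))$.
Equality in \eqref{eq:dual} and \eqref{eq:tri} yields
\[ u(z) \le \varphi_0(x)+\frac{d(x,z)^2}{2t}=\varphi_1(y)-\frac{d(z,y)^2}{2(1-t)}, \]
whereas $u \ge \varphi_1(y)-d(\cdot,y)^2/\{2(1-t)\}$ everywhere.
Hence $z$ minimizes $d(\cdot,y)^2+2(1-t)u$.
Lemma~\ref{lm:var}, applied to the reparametrization of $\gamma|_{[t,1]}$, shows that $\dot{\gamma}(t)=\nabla u(z)$.
\end{proof}

\begin{proposition}[Density bounds]\label{pr:dens}
Let $\Gamma,t,u$ be as in Proposition~$\ref{pr:pot}$.
Let $\Pi$ be a finite measure on $\Gamma$ with $(\ev_i)_{\sharp}\Pi \le \rho_i \fm$ for $i=0,1$,
where $\rho_i:M \lra [0,\infty)$ are Borel.
Then $\nu:=(\ev_t)_{\sharp}\Pi$ has a density $\rho$ with respect to $\fm$.
At $\nu$-almost every $z$, the field $\nabla u$ is differentiable,
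$(d\bT_s)_z$ is invertible for all $s \in [-t,1-t]$, and
\begin{equation}\label{eq:dens}
\rho(z) \le \rho_0\big( \bT_{-t}(z) \big) \bJ_{-t}(z), \qquad
\rho(z) \le \rho_1\big( \bT_{1-t}(z) \big) \bJ_{1-t}(z).
\end{equation}
\end{proposition}

\begin{proof}
Put $Z:=\ev_t(\Gamma)$ and let $E \subset Z$ be compact.
If $\gamma \in \Gamma$ and $\gamma(t) \in E$, then $\gamma(0) \in \bT_{-t}(E)$.
Thus (B) gives
\[ \nu(E) \le \int_{\bT_{-t}(E)} \rho_0 \,d\fm \le \int_E (\rho_0 \circ \bT_{-t})\, \bJ_{-t} \,d\fm. \]
This proves $\nu \ll \fm$ and the first bound in \eqref{eq:dens}; the second is symmetric.
Since $\rho>0$ $\nu$-almost everywhere, \eqref{eq:dens} also gives the invertibility for $s=-t$ and $s=1-t$.

Almost every $z \in Z$ is a density point of $Z$ at which $\nabla u$ is differentiable.
Fix such a point, and let $s \in (-t,1-t)$ be arbitrary.
Proposition~\ref{pr:pot} at time $t+s$ provides a locally Lipschitz map
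sending $\gamma(t+s)$ to $\gamma(t)$ for all $\gamma \in \Gamma$.
Hence $d(z,z') \le C_s\, d(\bT_s(z),\bT_s(z'))$ for all $z' \in Z$.
As $z$ is a density point, every direction at $z$ is a limit of directions to points $z' \in Z$ tending to $z$.
Therefore $|v| \le C_s|(d\bT_s)_z(v)|$ for all $v \in T_zM$.
\end{proof}

\section{Weighted Ricci curvature and entropy}\label{sc:CD}

We now bring in the curvature.
Fix $K \in \R$ and $N<0$, and put $p:=-1/N>0$, so that $1+p=(N-1)/N$.
The weighted Ricci curvature is
\[ \Ric_N(v):=\Ric(v)+\Hess\psi(v,v)+\frac{\langle \nabla\psi,v \rangle^2}{n-N}, \]
and $\Ric_N \ge K$ means that $\Ric_N(v) \ge K|v|^2$ for all $v \in TM$.

\subsection{Distortion coefficients and Jacobians}\label{ssc:Jac}

Let $\fs_{\kappa}$ solve $\fs''+\kappa\fs=0$ with $\fs(0)=0$ and $\fs'(0)=1$.
For $t \in (0,1)$ and $\theta \ge 0$, set
\[ \sigma^{(t)}_{\kappa}(\theta):=\frac{\fs_{\kappa\theta^2}(t)}{\fs_{\kappa\theta^2}(1)}, \qquad
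 \tau^{(t)}_{K,N}(\theta):=t^{-p}\, \sigma^{(t)}_{K/(N-1)}(\theta)^{1+p}, \]
with the convention $\sigma^{(t)}_{\kappa}(\theta):=\infty$ if $\kappa\theta^2 \ge \pi^2$.
If $\kappa\theta^2<\pi^2$ and $h \in \cC^2([0,1])$ satisfies $h''+\kappa\theta^2h \ge 0$, then
\begin{equation}\label{eq:comp}
h(t) \le \sigma^{(1-t)}_{\kappa}(\theta)h(0)+\sigma^{(t)}_{\kappa}(\theta)h(1).
\end{equation}
Indeed, with $\fs:=\fs_{\kappa\theta^2}$, the integral of $h''+\kappa\theta^2h$ against the nonnegative function
$\fs(\min\{\cdot,t\})\,\fs(1-\max\{\cdot,t\})$ equals $\fs(1-t)h(0)+\fs(t)h(1)-\fs(1)h(t)$.

\begin{lemma}[Comparison of coefficients]\label{lm:coef}
We have $\tau^{(t)}_{K,N}(\theta) \le \sigma^{(t)}_{K/N}(\theta)$.
\end{lemma}

\begin{proof}
We may assume $K\theta^2/N<\pi^2$, and then $K\theta^2/(N-1)<\pi^2$.
Put $h(t):=\sigma^{(t)}_{K/(N-1)}(\theta)$.
The function $k(t):=\tau^{(t)}_{K,N}(\theta)=t(h(t)/t)^{1+p}$ extends smoothly to $[0,1]$
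with $k(0)=0$ and $k(1)=1$, and
\[ \frac{k''}{k}=(1+p)\frac{h''}{h}+p(1+p)\bigg( \frac{h'}{h}-\frac{1}{t} \bigg)^2 \ge -\frac{K\theta^2}{N}. \]
Apply \eqref{eq:comp} to $k$.
\end{proof}

Let $u \in \cC^1(M)$, and let $\nabla u$ be differentiable at $z$.
Then $\Hess u(z)$ is symmetric.
Put $\theta:=|\nabla u(z)|$, and choose a parallel orthonormal frame $\{E_i\}$
along the geodesic $\gamma(s):=\bT_s(z)$ with $\dot{\gamma}=\theta E_n$.
By the chain rule, the matrix $A(s)$ of $(d\bT_s)_z$ solves the Jacobi equation
\[ A''+RA=0, \qquad A(0)=I_n, \qquad A'(0)=\Hess u(z). \]
Here the curvature matrix $R$ is symmetric, with trace $\Ric(\dot{\gamma})$ and $R_{nn}=0$.
On an interval containing $0$ where $A$ is invertible, $B:=A'A^{-1}$ satisfies $B'=-B^2-R$.
It is symmetric because its transpose solves the same initial value problem.
For $\ell(s):=\log \bJ_s(z)$ and $\omega:=\langle \nabla\psi,\dot{\gamma} \rangle$, we obtain
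\begin{equation}\label{eq:ell}
\ell'=\trace B-\omega, \qquad
\ell''=-\Ric_N(\dot{\gamma})+\frac{\omega^2}{n-N}-\sum_{i,j}B_{ij}^2.
\end{equation}

\begin{lemma}[Jacobian inequality]\label{lm:Jac}
Suppose that $\Ric_N \ge K$, $t \in (0,1)$, and that $(d\bT_s)_z$ is invertible for all $s \in [-t,1-t]$.
Then
\[ 1 \le \tau^{(1-t)}_{K,N}(\theta)\, \bJ_{-t}(z)^{-p}+\tau^{(t)}_{K,N}(\theta)\, \bJ_{1-t}(z)^{-p}. \]
\end{lemma}

\begin{proof}
Put $\kappa:=K/(N-1)$; we may assume $\kappa\theta^2<\pi^2$.
Write $\ell'=b+q$ with $b:=B_{nn}$ and $q:=\sum_{i<n}B_{ii}-\omega$.
Since $(n-1)+(1-N)=n-N$, the Cauchy--Schwarz inequality gives
\[ \frac{\omega^2}{n-N}=\frac{1}{n-N}\bigg( \sum_{i<n}B_{ii}-q \bigg)^2
 \le \sum_{i<n}B_{ii}^2+\frac{q^2}{1-N}. \]
Together with $b'=-\sum_j B_{nj}^2$ and \eqref{eq:ell}, this shows
\[ b' \le -b^2, \qquad q' \le -K\theta^2+\frac{q^2}{1-N}. \]
In other words, the functions
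\[ f(s):=\exp\bigg( \int_0^s b \bigg), \qquad h(s):=\exp\bigg( \frac{1}{N-1}\int_0^s q \bigg) \]
satisfy $f'' \le 0$ and $h''+\kappa\theta^2h \ge 0$, while $\bJ_s(z)^{-p}=h(s)^{1+p}f(s)^{-p}$.
Set
\[ \alpha_0:=\sigma^{(1-t)}_{\kappa}(\theta)h(-t), \qquad \alpha_1:=\sigma^{(t)}_{\kappa}(\theta)h(1-t), \]
\[ \beta_0:=(1-t)f(-t), \qquad \beta_1:=tf(1-t). \]
As $f(0)=h(0)=1$, concavity and \eqref{eq:comp} on $[-t,1-t]$ yield
$\beta_0+\beta_1 \le 1 \le \alpha_0+\alpha_1$.
The right side of the asserted inequality is $\sum_i \alpha_i^{1+p}\beta_i^{-p}$,
and Bernoulli's inequality gives
\[ \sum_{i=0}^1 \alpha_i^{1+p}\beta_i^{-p} \ge \sum_{i=0}^1 \{ (1+p)\alpha_i-p\beta_i \} \ge 1. \qedhere \]
\end{proof}

\subsection{Equivalence with the curvature-dimension conditions}\label{ssc:CD}

The \emph{R\'enyi entropy} of $\mu=\rho\fm$ is
$S_N(\mu):=\int_M \rho^{(N-1)/N} \,d\fm=\int_M \rho^p \,d\mu$,
and $S_N(\mu):=\infty$ if $\mu$ is not absolutely continuous.
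The following are \cite[Definitions~4.4, 4.5]{Oh}.
We omit the times $t=0,1$, at which the inequalities hold automatically.

\begin{definition}[$\CD(K,N)$ and $\CD^*(K,N)$]\label{df:CD}
The space $(M,d,\fm)$ satisfies $\CD(K,N)$ if, for all $\mu_0=\rho_0\fm$ and $\mu_1=\rho_1\fm$ in $\cP^2(M)$,
one can find a minimal $W_2$-geodesic $(\mu_t)_{t \in [0,1]}$ between them and an optimal coupling $\pi$ with
\begin{equation}\label{eq:CD}
S_{N'}(\mu_t) \le \int \Big\{ \tau^{(1-t)}_{K,N'}\big( d(x,y) \big) \rho_0(x)^{-1/N'}
 +\tau^{(t)}_{K,N'}\big( d(x,y) \big) \rho_1(y)^{-1/N'} \Big\} \,\pi(dxdy)
\end{equation}
for all $t \in (0,1)$ and $N' \in [N,0)$.
The condition $\CD^*(K,N)$ is defined in the same way, with $\sigma_{K/N'}$ in place of $\tau_{K,N'}$.
\end{definition}

\begin{theorem}[Ohta]\label{th:CD}
For $K \in \R$ and $N<0$, the following conditions on $(M,d,\fm)$ are equivalent$:$
\begin{enumerate}[{\rm (I)}]
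\item $\Ric_N \ge K$.
\item $\CD(K,N)$.
\item $\CD^*(K,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(I) $\Rightarrow$ (II):
Take $\Pi$, $\mu_t$, $\pi$ and $\varphi_i$ from (A).
They do not depend on $N'$, and $\Ric_{N'} \ge \Ric_N$ for $N' \in [N,0)$,
so it suffices to treat $N'=N$.
By Lusin's theorem, there are increasing compact sets $X_j$ and $Y_j$
on which $\varphi_0$ and $\varphi_1$, respectively, are continuous,
with $\mu_0(X_j) \to 1$ and $\mu_1(Y_j) \to 1$.
Let $\Gamma_j$ consist of the minimal geodesics from $X_j$ to $Y_j$ whose endpoints give equality in \eqref{eq:dual}.
These sets are compact and increasing, with $\Pi(\Gamma_j) \to 1$, and they are calibrated for large $j$.

Fix $t \in (0,1)$.
By Proposition~\ref{pr:dens}, the measure $(\ev_t)_{\sharp}(\Pi|_{\Gamma_j})$ has a density $\rho_{t,j}$.
Moreover, Lemma~\ref{lm:Jac} applies at $z=\gamma(t)$ for $\Pi$-almost every $\gamma \in \Gamma_j$,
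with $\theta=d(\gamma(0),\gamma(1))$.
Multiplying its conclusion by $\rho_{t,j}(z)^p$ and using \eqref{eq:dens}, we get
\begin{equation}\label{eq:pt}
\rho_{t,j}\big( \gamma(t) \big)^p \le \tau^{(1-t)}_{K,N}(\theta)\, \rho_0\big( \gamma(0) \big)^p
 +\tau^{(t)}_{K,N}(\theta)\, \rho_1\big( \gamma(1) \big)^p.
\end{equation}
As $j \to \infty$, the functions $\rho_{t,j}$ increase almost everywhere to a density $\rho_t$ of $\mu_t$.
Hence \eqref{eq:pt} holds with $\rho_t$ for $\Pi$-almost every $\gamma$.
Integration against $\Pi$ gives \eqref{eq:CD}.

\medskip
(II) $\Rightarrow$ (III):
Apply Lemma~\ref{lm:coef} for each $N'$.

\medskip
(III) $\Rightarrow$ (I):
Let $v \in T_zM$ be a unit vector and put $a:=\langle \nabla\psi,v \rangle/(n-N)$.
Choose $u \in \cC^{\infty}_c(M)$ with $\nabla u(z)=v$ and $\Hess u(z)=ag$.
Fix a small $r>0$, and let $\mu$ be the normalized restriction of $\fm$ to a ball $\Omega$ centered at $z$.
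The measures $\mu_{\pm}=(\bT_{\pm r})_{\sharp}\mu$ have the densities
$\{\fm(\Omega)\bJ_{\pm r}(w)\}^{-1}$ at $\bT_{\pm r}(w)$ for $w \in \Omega$.
By Lemma~\ref{lm:mid}, the geodesic between them provided by $\CD^*(K,N)$ passes through $\mu$ at time $1/2$.
Since $S_N(\mu)=\fm(\Omega)^{-p}$, we obtain
\[ 1 \le \sup_{w,w' \in \Omega} \sigma^{(1/2)}_{K/N}\Big( d\big( \bT_{-r}(w),\bT_r(w') \big) \Big)
 \int_{\Omega} \big( \bJ_{-r}^{-p}+\bJ_r^{-p} \big) \,d\mu. \]
Now shrink $\Omega$ to $z$.
For small $r$ we have $d(\bT_{-r}(z),\bT_r(z))=2r$,
so the smooth function $k(s):=\bJ_s(z)^{-p}=\e^{\ell(s)/N}$ satisfies
\[ k(-r)+k(r) \ge \frac{1}{\sigma^{(1/2)}_{K/N}(2r)}=2\fs'_{K/N}(r)=2-\frac{K}{N}r^2+O(r^4). \]
As $k(0)=1$, it follows that $k''(0) \ge -K/N$.
On the other hand, \eqref{eq:ell} with $B(0)=aI_n$ and $\omega(0)=(n-N)a$ reads
$\ell'(0)=Na$ and $\ell''(0)=-\Ric_N(v)-Na^2$.
Therefore
\[ -\Ric_N(v)=\ell''(0)+\frac{\ell'(0)^2}{N}=Nk''(0) \le -K. \qedhere \]
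\end{proof}

\begin{remark}\label{rm:scope}
No compactness of $M$, finiteness of $\fm$ or bound on the sectional curvature was needed,
and the supports and entropies of $\mu_0,\mu_1$ may be unbounded.
The proof gives the pointwise inequality \eqref{eq:pt}, with $\rho_t$ in place of $\rho_{t,j}$,
along the whole plan $\Pi$.
It does not establish the uniqueness of the optimal coupling or equality in \eqref{eq:dens}.
Both are true by the theory recalled in (a)--(d), but Theorem~\ref{th:CD} requires neither.
\end{remark}

\end{document}
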